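# The Polishchuk–Van den Bergh conjecture holds for linear actions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over ℂ. Let a finite group $W$ act effectively on a smooth quasiprojective variety $X$, and assume

$$X^g/C(g)\ \text{ is smooth for every } g\in W. \tag{$*$}$$

Polishchuk and Van den Bergh conjectured that $D^b_W(X)$ then has a semiorthogonal decomposition with one component $D^b(X^g/C(g))$ for each conjugacy class [PV, Conjecture A]. Its local case is that of a linear action.

**Previous results.** The linear case was known for:

- Weyl groups of types $A,B,G_2,F_4$ and the groups $G(m,1,n)$ [PV, Theorem C];
- groups of rank two, and real groups of rank three, by Ishii and Nimura [IN], building on work of Kawamata (see also [B+, Kr]).

The group $H_4$ satisfies $(*)$ and was explicitly left open in [PV]. Pan [Pa] recently disproved the conjecture for projective curves. His examples depend on disconnected fixed quotients and leave the linear case open. We settle that case.

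**Theorem A.** *The conjecture holds for every finite subgroup $W\subset GL(X)$ satisfying $(*)$, where $X$ is a vector space.*

The new irreducible cases are $H_4$, $G_{24}$, $G_{25}$, $G_{26}$, $G_{32}$ and $G(2k,2,3)$ for $k\ge2$. We make no claim about nonlinear actions.

Our main tool applies to all reflection groups. Put $V=X^*$, $S=\operatorname{Sym}V$, $A=S\rtimes W$, $R=S^W$, and $P_\chi=S\otimes\chi$ for $\chi\in\operatorname{Irr}W$. Let $c$ be a class function on the reflections with $c(s^{-1})=\overline{c(s)}$. Then $z=\sum c(s)s$ acts on $\chi$ by a real scalar $z(\chi)$. A *type* of a module is an irreducible $W$-constituent. Let $K_\chi$ be the quotient of $P_\chi$ by the submodule generated by all positive-degree vectors of types $\psi$ with $z(\psi)\ge z(\chi)$.

**Theorem B.** *For every complex reflection group and every $c$, the minimal projective resolution of $K_\chi$ involves only $P_\psi$ with $z(\psi)\ge z(\chi)$. In particular, $\operatorname{Ext}^*_A(K_\chi,K_\psi)=0$ if $z(\chi)>z(\psi)$.*

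By [Ka, §2], this vanishing for $c$ and $\bar c$ gives a *Kostka system*. The graded multiplicities $[K_\chi:\psi]$ therefore solve the Lusztig–Shoji equation for the preorder defined by $z$, so its solutions lie in $\mathbb N[t]$. Earlier constructions of Kostka systems concerned Weyl groups [Ka] and dihedral groups [Hi].

**Method.** Baumann [Ba] decomposes the derived category of a hereditary order by viewing it as a family of finite-dimensional algebras over a curve and pushing forward a semiorthogonal sequence of modules from the ramified fibre. We likewise view $A$ as an order over $X/W$. The $K_\chi$ are modules over the most ramified fibre $A/R_+A$, and for cyclic $W$ and suitable $c$ they are Baumann's simple modules. The resolutions of the $K_\chi$ are controlled by a Laplacian estimate in the style of Bochner and Kostant. The element $z$ and our inner products are suggested by the theory of Dunkl operators [DO].

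## 2. Preliminaries

We call elements of $\operatorname{Irr}W$ *vertices* and fix a primitive idempotent $e_\chi\in\mathbb CW$ for each. The *Hilbert matrix* of a graded algebra has the graded characters of its indecomposable projectives as rows. Dimension, depth and local cohomology refer to $R$ and $\mathfrak m=R_+$.

We often use the following local description. After completion at the image of $p\in X$, the algebra $A$ is Morita equivalent to $\widehat{\mathcal O}_{X,p}\rtimes W_p$. Factoring out a set of vertices corresponds to factoring out all constituents of their restrictions to $W_p$.

A *paving* of an algebra is a generating sequence $M_1,\dots,M_N$ of perfect complexes such that $\operatorname{RHom}(M_i,M_j)=0$ for $i<j$, and each $\operatorname{RHom}(M_i,M_i)$ is a polynomial ring $O_i$ in cohomological degree zero. It gives a semiorthogonal decomposition into derived categories of affine spaces.

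**Lemma 1.** *For a paving of $A$, each $\operatorname{supp}M_i$ is a union of fixed spaces. The numbers $\dim O_i$ coincide, with multiplicity, with the numbers $\dim X^g$ for $g$ running over the conjugacy classes.*

*Proof.* The classes $[M_i]$ form a basis of $K_0(A)\otimes\mathbb C$, the space of class functions. Completion at $p$ preserves the decomposition and induces restriction to $W_p$. Hence $f=\sum a_i[M_i]$ is nonzero on $W_p$ exactly when $p\in\operatorname{supp}M_i$ for some $i$ with $a_i\neq0$. Thus
$$\bigcup_{a_i\ne0}\operatorname{supp}M_i=\bigcup_{f(g)\ne0}X^g .$$
For each $k$, compute in both ways the dimension of the space of $f$ for which this set has dimension at most $k$. ∎

Under $(*)$, each $X^g/C(g)$ is an affine space and $W$ is a reflection group. So it suffices to construct a paving. Taking box products, we may assume that $W$ is irreducible.

**Lemma 2.** *If $W$ is irreducible, satisfies $(*)$, and is not covered by [PV, IN], then it is one of $G(2k,2,3)$, $G_{24}$, $G_{25}$, $G_{26}$, $G_{32}$, $H_4$.*

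*Proof.* Condition $(*)$ says that each $C(g)$ acts on $X^g$ as a reflection group. It passes to parabolic subgroups by localization. We use the Shephard–Todd classification and the tables of parabolic subgroups in [OT, Appendix C].

Let $g$ be an $r$-cycle in $G(m,p,r+1)$, where $r\ge2$ and $p\nmid r$. Then $C(g)$ acts on $X^g$ as the diagonal group $\{(a,b)\in\mu_m^2:a^rb\in\mu_{m/p}\}$. Its reflections all have $b\in\mu_{m/p}$, so they do not generate it.

Taking $r=2,3$ excludes $G(m,p,n)$ for $p>2$, $n\ge3$, and for $p=2$, $n\ge4$. This also excludes $G_{29}$, which has a parabolic subgroup $G(4,4,3)$, and $G_{33},G_{34},E_6,E_7,E_8$, which have a parabolic subgroup $D_4$.

The group $G_{27}$ has order 2160 and 45 conjugate reflections. The centralizer of a reflection thus acts on its fixed plane through a group of order 24 containing the scalars $\mu_6$. The group $G_{31}$ has order 46080 and 320 conjugate parabolic subgroups $A_2$. The centralizer of an element of order three in one of these acts on its fixed plane through a group of order 24 containing $\mu_4$. But the order of a rank two reflection group containing $\mu_d$ is divisible by $d^2$. ∎

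**Lemma 3.** *Let $\Lambda$ be a connected graded finite $R$-algebra of finite global dimension. Suppose that $\dim\Lambda\le1$, or that its simple modules over a general point of its support are one-dimensional. Then $\Lambda$ is a polynomial ring.*

*Proof.* A connected graded noetherian PI algebra of finite global dimension is a domain [SZ]. Either hypothesis makes this domain commutative, the first by Tsen's theorem. A regular connected graded commutative algebra is polynomial. ∎

Say that a vertex $e$ *splits* a graded algebra $\Lambda$ if $O=e\Lambda e$ is polynomial, $\Lambda e$ and $e\Lambda$ are free over $O$, and $\Lambda e\otimes_Oe\Lambda\to\Lambda$ is injective. Then $\Lambda e\Lambda$ is a sum of copies of $\Lambda e$, and there is the standard decomposition
$$D^b(\Lambda)=\langle D^b(\Lambda/\Lambda e\Lambda),D^b(O)\rangle .$$
Finite global dimension passes to the quotient, and a paving of the quotient extends to $\Lambda$.

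**Lemma 4** (compare [BFI]). *Suppose all reflections in $W$ are conjugate to one involution $s$. Then the trivial vertex splits $A$. The quotient $A/Ae_1A$ is Cohen–Macaulay of dimension $\dim X-1$. It is an order in a matrix algebra over the fraction field of $\mathbb C[X^s]^{C(s)}$, the normalization of the discriminant.*

*Proof.* The map $Ae_1\otimes_Re_1A\to A$ is a map of free $R$-modules and is generically an isomorphism. At a general point of a mirror, its cokernel is described by $(\mathbb C[x]\rtimes\mu_2)/(e_1)=\mathbb C$. The resulting central simple algebra is split because $e_V$ has rank one in it. ∎

## 3. The vanishing theorem

For a graded $A$-module $M$, let $\operatorname{Tor}_iM$ be the homology of the Koszul complex $\wedge^iV\otimes M$. It is the space of generators of the $i$th term in the minimal projective resolution.

**Proposition 5.** *Let $M$ be finitely generated in degree zero and let $\tau\in\mathbb R$. Suppose that*

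- *the types of $M_0$ have $z\le\tau$, and those of $M_m$ for $m>0$ have $z<\tau$;*
- *the types of $\operatorname{Tor}_1M$ have $z\ge\tau$.*

*Then the types of $\operatorname{Tor}_kM$ have $z\ge\tau$ for all $k\ge1$.*

*Proof.* Choose an invariant Hermitian form on $V$ and an orthonormal basis $x_i$. Let $\varepsilon_i$ be exterior multiplication by $x_i$, with adjoint $\iota_i$. The Koszul differential is $d=\sum\iota_i\otimes x_i$. The operator $F=\tau-z$, acting through the diagonal $W$-action, commutes with every $W$-map.

Choose an invariant inner product on $M_0$. Inductively, give $M_m$ the quotient inner product from $V\otimes M_{m-1}$, multiplied on each isotypic component by the positive scalar $F$. Then $dd^*=F$ on $M_m$ for $m>0$. The Laplacian is
$$\square=dd^*+d^*d=1\otimes\sum_ix_ix_i^*+\sum_{i,j}\varepsilon_j\iota_i\otimes[x_j^*,x_i].$$

For a reflection $s$, the operator $s-1$ has rank one. Hence $s$ acts on $\wedge V$ as $1+\sum(s-1)_{ji}\varepsilon_j\iota_i$. It follows that $\Theta=\square-F$ has the form
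$$\Theta=1\otimes a+\sum\varepsilon_j\iota_i\otimes b_{ji},$$
with degree-preserving operators $a,b_{ji}$ on $M$. Here $a=0$ in positive degrees and $a=-F\le0$ on $M_0$.

On $V\otimes M_m$, the operator $\Theta$ has matrix $\theta_{ji}=\delta_{ji}a+b_{ji}$. For $u\in\wedge^kV\otimes M_m$ we have $\sum\varepsilon_i\iota_iu=ku$, and so
$$\langle\Theta u,u\rangle=\sum_{i,j}\langle\theta_{ji}\iota_iu,\iota_ju\rangle-(k-1)\langle au,u\rangle .$$
Thus $\Theta\ge0$ on $V\otimes M_m$ implies $\Theta\ge0$ on $\wedge^kV\otimes M_m$ for all $k\ge1$.

We prove that $\Theta\ge0$ on $V\otimes M_m$ by induction on $m$. Consider an isotypic component, on which $F$ is a scalar $\lambda$. If $\lambda\le0$, the claim follows from $\square\ge0$. If $\lambda>0$, the complex is exact there by hypothesis. So an eigenvector $u$ of $\square$, with eigenvalue $\mu$, satisfies $du\neq0$ or $d^*u\ne0$.

- If $du\ne0$, it is a $\mu$-eigenvector in $M_{m+1}$, so $\mu=\lambda$.
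- If $d^*u\ne0$, it is a $\mu$-eigenvector in $\wedge^2V\otimes M_{m-1}$, so $\mu\ge\lambda$ by induction.

Therefore $\square\ge F$ in all positive homological degrees, and harmonic vectors there have $F\le0$. ∎

Taking $M=K_\chi$ and $\tau=z(\chi)$ proves Theorem B.

We record another consequence of the rank one property. Let $u\in\wedge^2V\otimes\chi\subset V\otimes V\otimes\chi$, and let $z'$ denote $z$ acting on the last two factors. Since $(s-1)\otimes(s-1)$ kills $\wedge^2V$,
$$2\langle z'u,u\rangle=\langle zu,u\rangle+z(\chi)\|u\|^2. \tag{1}$$

A *block* is a level set $T=\{\chi:z(\chi)=\tau\}$. Let $B$ be the quotient of $A$ by the vertices with $z>\tau$. Put $e=\sum_{\chi\in T}e_\chi$ and $\Lambda=eBe$, the *block algebra*. Define the matrix
$$\mathcal E(\chi,\psi)=\sum_k(-t)^k[\wedge^kV\otimes\chi:\psi].$$

**Corollary 6.**

1. *$\Lambda$ has finite global dimension, $Be$ and $eB$ are projective over $\Lambda$, and $Be\otimes_\Lambda eB\cong BeB$.*
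2. *$D^b(A)$ has a semiorthogonal decomposition into the derived categories of the block algebras.*
3. *The Hilbert matrix of $B$ is the inverse of the corresponding submatrix of $\mathcal E$. For $\chi\in T$, the character $[K_\chi]$ is the unique vector $\chi+(\text{terms with }z<\tau)$ for which $[K_\chi]\mathcal E$ has no terms with $z<\tau$. The $T$-entries of the vectors $[K_\chi]\mathcal E$ form the inverse Hilbert matrix of $\Lambda$.*

*Proof.* Apply Proposition 5 to $Be_\psi$, with the next larger value of $z$ as threshold. The higher terms of its resolution involve only vertices with $z>\tau$. Hence $\operatorname{RHom}_A(Be,N)=eN$ for every $B$-module $N$. The modules $Be$ for the various blocks are therefore semiorthogonal, and they generate by induction on the blocks. This gives (2), once we know (1).

The same argument applies to right modules and gives $B\otimes^L_AN=N$ for $B$-modules $N$. Tensoring the resolution of $K_\chi$ with $B$ thus gives a finite resolution by summands of sums of $Be$. Applying $e$ gives a finite projective resolution of the simple $\Lambda$-module $eK_\chi$. Tensoring back with $Be$ recovers the previous resolution, so $\operatorname{Tor}_1^\Lambda(Be,eK_\chi)=0$. Hence $\Lambda$ has finite global dimension and $Be$ is projective. The same holds for $eB$.

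Similarly, tensoring the resolution of $B/BeB$ with $B$ presents $BeB$ by summands of sums of $Be$. This gives the isomorphism in (1). Finally, (3) follows from $[M]\mathcal E=\sum(-1)^i[\operatorname{Tor}_iM]$. ∎

By (1), a vertex that splits $\Lambda$ also splits $B$. If the remaining quotient of $\Lambda$ is a polynomial ring, its vertex splits the remaining quotient of $B$.

## 4. The groups $G(2k,2,3)$, $G_{25}$, $G_{26}$, $G_{32}$

### 4.1. The groups $G(2k,2,3)$

The hereditary order $\mathbb C[x]\rtimes\mu_k$ is paved by $\mathbb C[x]$ and the $k-1$ nontrivial simple modules at the origin [Ba]. These objects are $\mu_{2k}$-equivariant. Their box products $M_a$, for $a\in\{0,\dots,k-1\}^3$, pave the algebra of $N=\mu_k^3\triangleleft W$. Here the index $0$ stands for $\mathbb C[x]$.

The group $W$ permutes the $M_a$ through $S_3$, and distinct objects in one orbit are orthogonal. Each $M_a$ is equivariant for its stabilizer $W_a$. By Mackey's formula, the objects $\operatorname{Ind}_N^WM_a$, one for each orbit, form a semiorthogonal generating sequence with derived endomorphism algebras
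$$\mathbb C[x_i^k:a_i=0]\rtimes(W_a/N).$$

With three variables the group is $G(2,2,3)=A_3$, and with two it is $B_2$. Both cases are paved by [PV]. With one variable $y$, the group acts through $\pm1$, so by Clifford theory the algebra is Morita equivalent to a product of copies of $\mathbb C[y]$ and $\mathbb C[y]\rtimes\mu_2$. With no variables it is semisimple. So $A$ is paved.

### 4.2. Groups with large centre

Consider the list $\mu_2,\ \mu_3,\ G_4,\ G(3,1,2),\ G_{25},\ G_{26},\ G_{32}$. We use three facts about it.

- The centres have orders $2,3,2,3,3,6,6$, in each case at least the rank.
- Every irreducible factor of a proper parabolic subgroup is among the first five groups [OT].
- Each of the first five groups $P$ has normalizer $P\cdot\mathbb C^*$ in the general linear group. Indeed, its projective image is the full automorphism group of its mirror arrangement.

We also use a special case of the window theorem ([BFK, Theorem 3.5.2], [HL]). Let a group $H$, containing a central $\mathbb G_m$ of finite index, act linearly on $U_+\oplus U_-$. Suppose the weights are positive on $U_+$, negative on $U_-$, and have nonnegative sum. Then $D^b([(U_+\smallsetminus0)\times U_-/H])$ decomposes into $D^b([U_+\times(U_-\smallsetminus0)/H])$ and exceptional objects supported where the $U_-$-coordinate vanishes. The embedding is the identity on the common open substack, and everything is equivariant for any commuting torus.

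**Proposition 7.** *Every group $W$ in the list satisfying $(*)$ has a paving by $\mathbb G_m$-equivariant objects $M_j$, with real labels $w_j$, such that:*

1. *$\operatorname{RHom}(M_j,M_k)=0$ if $j\ne k$ and $w_j\le w_k$;*
2. *for all $w$ and $p$, the object $M^w(W)=\bigoplus_{w_j=w}M_j$ is étale locally isomorphic at $p$ to $M^w(W_p)$.*

In (2), reducible groups receive box products, labels add, and a trivial factor receives its structure sheaf with label $0$. Both properties pass to products. We fix one paving for each irreducible type. By the fact on normalizers, its transport to a parabolic factor is independent of choices, up to isomorphism.

*Proof.* We use induction on the rank $n$. Let $\mu_d$ be the centre, and put
$$\widetilde W=W\cdot\mathbb G_m,\qquad G=\widetilde W/W,\qquad U=(X\smallsetminus0)/W,\qquad\mathcal P=[U/G].$$

*Local objects.* For $p\neq0$, the map $\{x:W_x\subset W_p\}/W_p\to U$ is étale, and over this chart the quotient stacks by $W$ and $W_p$ agree. By induction, the equivariant objects $M^w(W_p)$ are locally isomorphic on overlaps. Their endomorphism algebras are commutative, so they glue canonically. This gives a finite morphism $\mathcal Z_w\to\mathcal P$ with smooth source.

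*The components of $\mathcal Z_w$.* Let $Z$ be a component of $\mathcal Z_w\times_{\mathcal P}U$. By Lemma 1, its image is that of $X^P\smallsetminus0$ for some parabolic subgroup $P$. Over a general point of $X^P$, its sheets form an $N_W(P)$-orbit of paving objects of $P$ supported on $X^P$.

Such objects are tuples of objects with zero-dimensional support, one for each irreducible factor of $P$. Likewise, conjugacy classes of $g\in P$ with $X^g=X^P$ are tuples of classes with zero fixed space. By Lemma 1, the two sets have equal size for each factor. The normalizer acts on both kinds of tuples only by permuting factors, so they form isomorphic $N_W(P)$-sets.

The stabilizer of a sheet is therefore $P\cdot C(g)$ for some such $g$. By normality, $Z\cong(X^g\smallsetminus0)/C(g)$. Hence $(*)$ implies that every component of $\mathcal Z_w$ is a weighted projective stack.

*Gluing.* The local objects have no negative self-extensions, so the complexes locally isomorphic to them form a stack [BBD, §3.2]. This stack is a gerbe, with class in $H^2(\mathcal Z_w,\mathbb G_m)$. That group is torsion, since $\mathcal Z_w$ is smooth. It vanishes by the Kummer sequence, because on a weighted projective stack $H^3(\mathbb Z)=0$ and $H^2(\mathbb Z)$ is generated by $\mathcal O(1)$. We obtain global objects $M^w$ on $[(X\smallsetminus0)/\widetilde W]$.

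*Filling in the origin.* Let $\widetilde W$ act on $\mathbb A^1$ through $G$, a scalar $\lambda$ acting by $\lambda^{-d}$. Pull the $M^w$ back to
$$\mathcal Y=[(X\smallsetminus0)\times\mathbb A^1/\widetilde W].$$
They generate a semiorthogonal decomposition linear over $[U\times\mathbb A^1/G]$, since full faithfulness, semiorthogonality and generation can be checked locally on this base. Its components are the derived categories of stacks $[Z\times\mathbb A^1/G]$.

Each of these stacks is a weighted blow-up of the affine space $X^g/C(g)$. By the window theorem, its category is paved by its structure sheaf and exceptional objects on the exceptional divisor. Since $d\ge n$, the window theorem also decomposes $D^b_W(X)$ into $D^b(\mathcal Y)$ and exceptional objects supported at $0$.

This is a paving, and it is equivariant for the torus scaling $\mathbb A^1$. Keep the old labels on the objects coming from structure sheaves. Give the exceptional objects new, distinct labels respecting the semiorthogonal order. They vanish away from $0$, so (2) holds. ∎

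## 5. The group $G_{24}$

Here $W=PSL_2(7)\times\{\pm1\}$, with degrees $4,6,14$. Write $\chi_\pm$ for the representations, where $\chi\in\{1,3,\bar3,6,7,8\}$ and $V=3_-$. We have
$$3\otimes3=\bar3+6,\quad 3\otimes\bar3=1+8,\quad 3\otimes6=\bar3+7+8,$$
$$3\otimes7=6+7+8,\quad 3\otimes8=3+6+7+8,\quad 6\otimes6=1+2\cdot6+7+2\cdot8 .$$
Take $z(\chi)=\chi(s)/\chi(1)$. In decreasing order, the blocks are
$$\{1_+\},\ \{3_-,6_+,\bar3_-\},\ \{7_-\},\ \{8_+,8_-\},\ \{7_+\},\ \{3_+,6_-,\bar3_+\},\ \{1_-\}.$$
The first block algebra is $R$. Those after the second have dimension at most one, by the local description. Lemma 3 therefore handles the singletons, and three blocks remain.

### 5.1. The block $\{3_+,6_-,\bar3_+\}$

The quiver of $B$ is the cycle $1_-\to3_+\to6_-\to\bar3_+\to1_-$. The path $\bar3_+\to1_-\to3_+$ vanishes in $B$, because the map $x\otimes y\otimes f\mapsto f(y)x$ is not symmetric in $x,y$. So $\Lambda$ is directed, and its projectives form a full exceptional sequence.

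### 5.2. The block $\{8_+,8_-\}$

Put $K=K_{8_+}$, so that $K_1=6_-$. By Theorem B, the map $\wedge^2V\otimes K_0\to V\otimes K_1$ is injective on the types $\bar3_+$ and $7_+$. Hence $K_2=0$.

In the Koszul complex of $K$, the type $8_+$ occurs once in each of $K_0$, $\wedge^2V\otimes K_0$ and $V\otimes K_1$, and nowhere else. Suppose the differential between the last two copies vanishes. By (1), the embedding $8_+\to\wedge^2V\otimes8_+$ then passes only through the intermediate type $8_-$. So the three operators defining the nonzero equivariant map $8\to3\otimes8$ anticommute and have square zero. Their common kernel is nonzero and invariant, contradicting irreducibility.

Thus $8_+$ does not occur in $\operatorname{Tor}_{>0}K$. The simple $\Lambda$-module at $8_+$ is exceptional, and all higher terms of its resolution are sums of the projective at $8_-$. These two objects generate, and the corner algebra at $8_-$ has finite global dimension. By Lemma 3, they pave $\Lambda$.

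### 5.3. The block $\{a,b,c\}=\{3_-,6_+,\bar3_-\}$

By Lemma 4, $\Lambda$ is Cohen–Macaulay of dimension two, and generically a matrix algebra over the fraction field of $O=\mathbb C[X^s]^{C(s)}$. The centralizer acts as $B_2$. So with $u=t^2$, the ring $O$ is polynomial with Hilbert series $h=1/((1-u)(1-u^2))$.

The fake degrees are
$$f(3_-)=t+t^9+t^{11},\qquad f(\bar3_-)=t^3+t^5+t^{13},\qquad f(6_+)=u+\dots+u^6,$$
$$f(7_-)=t(u+\dots+u^7),\qquad f(8_+)=(u^2+\dots+u^8)+u^7,$$
together with $f(\chi\otimes\mathrm{sgn})(t)=t^{21}f(\bar\chi)(t^{-1})$. Since the trivial vertex splits $A$, the Hilbert matrix of $\Lambda$ has entries $\big(f(\psi\otimes\bar\chi)-f(\bar\chi)f(\psi)\big)\operatorname{Hilb}R$. The projective $\Lambda$-modules thus have characters
$$\begin{aligned}
[Q_a]&=h\,\big(1-u+u^3,\ \ t(1+u^3),\ \ u(1-u^2+u^3)\big),\\
[Q_b]&=h\,\big(t^3(1+u),\ \ (1+u)(1+u^2),\ \ t(1+u^3)\big),\\
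[Q_c]&=h\,\big(u^2,\ \ t^3(1+u),\ \ 1-u+u^3\big).
\end{aligned}$$

**A two-dimensional component.** Consider the map $P_c(-1)\to P_b$ whose fibre at $p$ is multiplication by $p$ from $X$ to $\operatorname{Sym}^2X$. It is locally split injective away from $0$. Its cokernel $\mathcal M$ has $\operatorname{Ext}^1_S(\mathcal M,S)=V\oplus\wedge^2V$, which contains no linear character.

By local duality, $\mathcal M^W$ is therefore free over $R$. Hence the cokernel of the injection $S\otimes_R\mathcal M^W\to\mathcal M$ has depth at least two. Applying $e$ to it gives a Cohen–Macaulay, generically simple $\Lambda$-module $M$, with
$$0\to Q_c(-1)\to Q_b\to M\to0,\qquad [M]=h\,(t^3,\ 1+u,\ t^3).$$
The graded Euler characteristic of $\operatorname{RHom}(M,M)$ is $h$, while $\operatorname{End}M\subset O$. Therefore $\operatorname{End}M=O$ and $\operatorname{Ext}^1(M,M)=0$.

The $O$-modules $\operatorname{Hom}(M,Q_a)$ and $\operatorname{Hom}(M,Q_b)$ have depth two, so they are free, of ranks one and two. The corresponding $\operatorname{Ext}^1$ groups have finite length, because $M$ is locally projective away from $0$. The Euler characteristics are $t^5h$ and $(t^2+t^4)h$.

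Comparing poles at $t=1$, the first module has its generator in degree 5, and the degrees of the two generators of the second sum to 6. These two degrees are even, and they are positive because $Q_b$ is indecomposable. So they are 2 and 4, and both $\operatorname{Ext}^1$ groups vanish.

**The complement.** For $i=a,b$, the evaluation map $M\otimes_O\operatorname{Hom}(M,Q_i)\to Q_i$ is generically an isomorphism, hence injective. Its cokernel $C_i$ has positive depth and satisfies $\operatorname{RHom}(M,C_i)=0$. The objects $M$ and $C=C_a\oplus C_b$ generate. Moreover,
$$\operatorname{RHom}(C,C)=\operatorname{Hom}(Q_a\oplus Q_b,C)=:\Lambda'$$
is the quotient of $\operatorname{End}(Q_a\oplus Q_b)$ by the maps factoring through sums of $M$. Its Hilbert matrix is
$$\frac1{1-u}\begin{pmatrix}1-u+u^2&t\\ t^3&1\end{pmatrix}.$$

Take $p$ with $W_p=B_2$. Let $\rho$ be the reflection representation of $W_p$, and let $L$ be the corresponding simple $A$-module on the orbit of $p$. The representation $\rho$ occurs once in each of $a$ and $b$, and does not occur in $\mathcal M(p)=\operatorname{Sym}^2\rho$. So $L$ yields a simple $\Lambda'$-module of dimension one at each vertex.

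There are 21 conjugate lines $\mathbb Cp$, so the stabilizer of this line has order 16 and acts on it by $\pm1$. Hence in every large even degree there is an invariant not vanishing at $p$. By the Hilbert matrix, the homogeneous elements of the spaces $e_i\Lambda'e_j$ that act as zero on $L$ span a finite-dimensional ideal. This ideal is zero because $\Lambda'$ has positive depth.

Consequently, composable nonzero homogeneous elements have nonzero product. The Hilbert matrix now shows that $b$ splits $\Lambda'$, with quotient $\mathbb C$. This completes the case $G_{24}$.

## 6. The group $H_4$

Let $\Gamma\subset SL(E)$ be the binary icosahedral group. Its irreducible representations $E_i$ form the McKay tree
$$1-2-3-4-5-6-4'-2',\qquad\text{with }3'\text{ also joined to }6 .$$
Each label gives the dimension $d_i$. Write $v_i$ for the valence and $\sim$ for adjacency.

We have $V\cong X=E\otimes E$, and $W$ is generated by the image of $\Gamma\times\Gamma$ and the flip $s$. Its irreducible representations are:

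- $i^\pm=E_i\otimes E_i$, with $s$ acting by plus or minus the flip;
- sixteen representations $(i,j)=(j,i)$, induced from $E_i\boxtimes E_j$ for distinct $i,j$ at even distance.

With $z(\chi)=\chi(s)/\chi(1)$, we have $z(i^\pm)=\pm1/d_i$ and $z(i,j)=0$.

The matrix $\mathcal E$ is symmetric. Since $\wedge^2V=(\operatorname{Sym}^2E\boxtimes1)\oplus(1\boxtimes\operatorname{Sym}^2E)$, its nonzero entries between vertices with $z\le0$ are as follows.

| Entry | Condition | Value |
|---|---|---|
| $i^-,\ i^-$ | | $1+(v_i-1)t^2$ |
| $i^-,\ j^-$ | $i\sim j$ | $-t$ |
| $i^-,\ (j,k)$ | $j\sim i\sim k$ | $-t-t^3$ |
| $i^-,\ (i,k)$ | $\operatorname{dist}(i,k)=2$ | $t^2$ |
| $(i,j),\ (i,j)$ | | $1+(v_i+v_j-2)t^2+t^4$ |
| $(i,j),\ (k,l)$ | $i\sim k,\ j\sim l$ | $-t-t^3$ |
| $(i,j),\ (i,k)$ | $\operatorname{dist}(j,k)=2$ | $t^2$ |

### 6.1. The blocks with $z<0$

The submatrix on the vertices $i^-$ has inverse $\big(t^{\operatorname{dist}(i,j)}/(1-t^2)\big)$. So these block algebras have dimension at most one. In a block with two vertices, the vertex $6^-$ has been factored out, and the two vertices lie in different components of the quiver of $B$. Each block algebra is therefore a product of polynomial rings, by Lemma 3.

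### 6.2. The block $T$ with $z=0$

Apart from $(4',3')$, write each pair as $(i,j)$ with $i\in\{1,\dots,6\}$ the entry nearer to 1. Abbreviating pairs, order $T$ by
$$4'3'<62'<54'<53'<46<42'<35<34'<33'<24<26<22'<13<15<14'<13'.$$

**The Hilbert matrix.** Call a pair *near* if its entries are at distance two. Corollary 6(3) gives the following characters.

- If $\chi$ is not near, then $[K_\chi]=\chi$.
- If $\chi$ is near with midpoint $m\ne6$, then $[K_\chi]=\chi+t\,m^-$.
- If the midpoint is 6, then $[K_\chi]=\chi+t\,6^-+t^2m_2^-+t^3m_3^-+\cdots$, where $6,m_2,m_3,\dots$ is the arm containing neither entry of $\chi$.

Multiplying by $\mathcal E$, we find that the inverse Hilbert matrix of $\Lambda$ is obtained from $\mathcal E|_T$ by three changes. Subtract $t^2+t^4$ from the diagonal entry of each near pair. Replace $-t-t^3$ by $-t$ between adjacent near pairs. Replace the off-diagonal entries among $54',53',4'3'$ by zero.

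This matrix equals $L^{\mathsf T}D^{-1}L$, where $L$ has rows
$$L_{(i,j)}=(i,j)-t\sum_{l\sim j}(i-1,l)+t^2(i-2,j),\qquad L_{(4',3')}=(4',3')-t\,(6,2').$$
Terms with first index below 1 are omitted. The matrix $D$ is diagonal, with entry $1/(1-t^2)$ at the four vertices $(1,j)$ and entry 1 elsewhere. So the Hilbert matrix of $\Lambda$ is
$$L^{-1}D\,(L^{-1})^{\mathsf T}. \tag{2}$$

**Relations.** Among paths of length two from $i$ in the tree, $\wedge^2E$ corresponds to a combination of all loops $i\to l\to i$ with nonzero coefficients, and $\operatorname{Sym}^2E$ to its orthogonal complement. The commutation relations $\wedge^2V$ therefore give the following relations in the product quiver.

- **(R1)** If $j,k$ are at distance two with midpoint $m$, a combination of all paths $(i,j)\to(l,m)\to(i,k)$, for $l\sim i$, vanishes. All its coefficients are nonzero.
- **(R2)** After rescaling the loops $(i,j)\to(k,l)\to(i,j)$, their combination with coefficients $\alpha(k)+\beta(l)$ vanishes. Here $\alpha,\beta$ are arbitrary functions on the neighbours of $i,j$ with mean zero for certain positive weights.

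A relation with both ends in $T$ has at most one diagonal middle vertex $(m,m)$. By (1), if that term is nonzero, then so are its components through both $m^+$ and $m^-$.

**$\Lambda$ is generated in degree one.** Consider a path from $\chi\in T$ to $T$, of length at least two, whose interior vertices all have $z<0$. Modulo paths meeting $T$ in their interior, we may assume that it follows the composition series of $K_\chi$ until its last step.

If it has length two, (R1) or (R2) rewrites it through $T$. Otherwise it ends with $l^-\to m^-\to(l,k)$, where $m\neq6$, and (R1) rewrites this segment through $T$. Induction on the length proves the claim.

**A basis.** Call a path of length two in $T$ a *valley* if its middle vertex is lower than both ends. Each of the following paths is a linear combination of paths with the same ends and higher middle vertex.

(a) The path $(i,j)\to(i-1,l)\to(i-2,j)$, where $l$ is the neighbour of $j$ towards 1, and its reverse. This follows from (R1).

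(b) Every valley, except one loop $\ell_j$ at each vertex $(1,j)$. To see this, distinguish four cases.

- A valley with distinct ends has the form $(i,j)\to(i+1,m)\to(i,k)$, and (R1) applies.
- For loops at $(i,j)$ with $2\le i\le5$, the coefficients in (R2) at all the vertices $(i+1,l)$ can be prescribed arbitrarily.
- At $(6,2')$, use (R2) with $\alpha(4')=0$.
- At $(1,j)$, either there is only one loop in $T$, or there are two and (R2) eliminates the lower one.

So the paths avoiding (a) and (b) span $\Lambda$. Such a path ascends to a highest vertex, repeats $\ell_j$ some number of times if that vertex is $(1,j)$, and then descends.

Two ascending paths of type (a) cannot overlap in an arrow, because the first step moves the second entry towards 1 and the second step moves it away. By inclusion–exclusion, the allowed ascending paths are counted by $L^{-1}$. Our spanning set is thus counted by (2), so it is a basis.

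Rewriting only raises vertices. Hence the ideal generated by an upper set of vertices is spanned by the basis paths meeting that set. The form of the basis now shows that the vertices, taken from the highest down, successively split $\Lambda$. The corner algebras are $\mathbb C[\ell_j]$ or $\mathbb C$, so this block is paved.

### 6.3. The blocks with $z>0$

Write $i$ for $i^+$, and take the vertices in the order
$$1,\ 2',\ 2,\ 3',\ 3,\ 4,\ 4',\ 5,\ 6 .$$
Let $B_i$ be the quotient of $A$ by the vertices preceding $i$, and put $O_i=e_iB_ie_i$. We prove successively that $i$ splits $B_i$.

Let $q$ be the quadratic invariant of $W$. Let $f_{12},f_{20}$ be the invariants of $\Gamma$ of degrees 12 and 20.

**Local multiplicities.** For $m=2,3,5$, choose $x\in E$ whose line has stabilizer $\mu_{2m}$ in $\Gamma$. The point $p_m=x\otimes x$ has dihedral stabilizer of order $2m$. Up to $W$ and scaling, these are all the nonzero points of $\{q=0\}$ whose stabilizer has rank at least two. Note that $W$ scales $p_m$ by $\mu_{2m}$.

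The weights of $\mu_{2m}$ on $E_i$, for $i=1,\dots,6$, are $i-1,i-3,\dots,1-i$ modulo $2m$. On $E_{2'}$ they are $\pm3$ if $m=5$ and $\pm1$ otherwise. Also $E_{3'}=\operatorname{Sym}^2E_{2'}$ and $E_{4'}=E_2\otimes E_{2'}$.

It follows that the only dihedral representations absent from the vertices $1,2'$ are the three sign characters and, for $m=5$, the reflection representation $\rho$. Their multiplicities are as follows, with blank entries not needed.

| | $2$ | $3'$ | $3$ | $4$ | $4'$ | $5$ | $6$ |
|---|---|---|---|---|---|---|---|
| $\rho$, $m=5$ | 1 | 1 | 2 | 3 | 3 | | |
| sgn, $m=2$ | 0 | 1 | 1 | 2 | 2 | | |
| sgn, $m=3$ | 0 | 0 | 0 | 1 | 1 | | |
| sgn, $m=5$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 |

After $2'$, all the $B_i$ have dimension at most two, and each of these representations first appears with multiplicity one. So Lemma 3 and Corollary 6 handle each singleton block. They also handle the second vertex of a block once the first splits. It remains to treat $2'$, $3'$ and $4$.

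**Explicit morphisms.** A $\Gamma$-covariant $\varphi:E\to\operatorname{Hom}(E_i,E_j)$ of degree $k$ defines a morphism $[\varphi]$ of degree $k$ between the projectives at $i$ and $j$. It is given by $\varphi\otimes\varphi$, and its value at $x\otimes x$ is $\varphi(x)\otimes\varphi(x)$. By the McKay recursion, nonzero covariants exist in both directions for
$$(i,j;k)=(2',2';6),\ (2',2';10),\ (3',3';4),\ (3',3;4),\ (4,4';3).$$

Each has nonzero determinant. Otherwise its image would be a $\Gamma$-bundle on $\mathbb P^1$ of rank less than $d_i$, and would have a summand $E_l\otimes\mathcal O(r)$ with $d_l<d_i$. This forces $k\ge\operatorname{dist}(i,l)+\operatorname{dist}(l,j)$, which fails in all five cases.

Up to scalars, the determinant is therefore $f_{20}$ in the second case and $f_{12}$ in the others. In the last three cases, $[\varphi]$ is thus invertible at $p_2$ and $p_3$.

**The vertex $2'$.** By Lemma 4, $O_{2'}$ embeds in $\mathbb C[X^s]^{H_3}$, a polynomial ring with degrees $2,6,10$. The element $[\varphi]$ acts on $\wedge^2E_{2'}$ at $x\otimes x$ by $\det\varphi(x)$. So $O_{2'}$ contains $q$ and two elements of degrees 6 and 10 that are algebraically independent modulo $q$. Hence it is the whole ring.

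The modules $B_{2'}e_{2'}$ and $e_{2'}B_{2'}$ are Cohen–Macaulay, hence free. Their multiplication map is generically an isomorphism, hence injective.

**A finite calculation.** Put $m_{ij}(k)=[\operatorname{Sym}^kE\otimes E_i:E_j]$. These numbers are computed from the tree by the recursion $\operatorname{Sym}^{k+1}E=E\otimes\operatorname{Sym}^kE-\operatorname{Sym}^{k-1}E$. Since $S/q=\bigoplus_k\operatorname{Sym}^kE\otimes\operatorname{Sym}^kE$,
$$\Omega_{ij}:=(1-t^2)\operatorname{Hilb}(e_iAe_j)=\sum_k\binom{m_{ij}(k)+1}2t^k .$$
Gaussian elimination in our order gives $\Omega_{ij}=\sum_lh_lk_{li}k_{lj}$, where $k_{ll}=1$ and $k_{li}=0$ if $i$ precedes $l$. The table lists the exponents in $h_l$ and $k_{lj}$ modulo $t^{14}$. Each occurs with coefficient one.

| $l$ | $h_l$ | $2'$ | $2$ | $3'$ | $3$ | $4$ | $4'$ |
|---|---|---|---|---|---|---|---|
| $1$ | 0,12 | 7,13 | 1,11 | 6,10 | 2,10,12 | 3,9,11,13 | 6,8,12 |
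| $2'$ | 0,6,10,12 | | 6 | 3,7,11 | 5,7 | 4,6,8,10 | 1,5,9,11,13 |
| $2$ | 0,10 | | | 5 | 1,9 | 2,8,10 | 5,7,13 |
| $3'$ | 0,4,8,12 | | | | 4 | 3,5 | 2,8 |
| $3$ | 0 | | | | | 1 | 4 |
| $4$ | 0,6,12 | | | | | | 3 |

If the vertices before $l$ split, then $e_lB_le_j$ has Hilbert series $h_lk_{lj}/(1-t^2)$. If $l$ also splits, $k_{lj}$ counts its free generators over $O_l$. For $l=2,3'$, the ranks are the local multiplicities above, so the table lists *all* generators in these two rows.

Once the respective vertices split, $O_2$ has degrees $2,10$, the ring $O_{3'}$ has degrees $2,4$, and $O_3$ has dimension one. The element $q$ is nonzero in each of these rings, since the fixed spaces of $W$ are real.

**The vertices $3'$ and $4$.** Let $(i,i^\flat,m)$ be $(3',3,2)$ or $(4,4',3)$. We have constructed morphisms $\alpha,\beta$ in the two directions between $i$ and $i^\flat$, both invertible at $p_m$. We also have $y\in O_i$ of degree $2m$, invertible at $p_m$: take $y=[\varphi]$ for $i=3'$, and the composite of $\alpha$ and $\beta$ for $i=4$.

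Let $Y=e_iB_ie_j$, where $j\in\{i,i^\flat\}$. Let $\gamma\in Y$ be $1$ or $\alpha$, respectively. We claim that
$$Y=\mathbb C[q,y]\,\gamma . \tag{3}$$

Near $p_m$, the algebra $B_i$ retains only the sign character, so it is Morita equivalent to the ring of functions on the fixed plane. Thus $Y$ is a line bundle on that plane near $p_m$. It vanishes near all other nonzero points of $\{q=0\}$, up to $W$ and scaling. This has two consequences.

First, the elements $q^ay^b\gamma$ are linearly independent. By the table, they span $Y$ in degrees at most 13.

Second, $Y/qY$ modulo its finite-length submodule has dimension at most one in each degree, and lives in one residue class modulo $2m$. In degrees above 13 it is therefore spanned by the $y^b\gamma$. To prove (3), it remains to show that $H^0_{\mathfrak m}(Y/qY)$ vanishes in degrees above 13.

Let $N$ be the kernel of $e_iAe_j\to Y$. The $q$-torsion of $Y$ has finite length, and $e_iAe_j$ is free over $R$. Hence there is an injection
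$$H^0_{\mathfrak m}(Y/qY)\hookrightarrow H^1_{\mathfrak m}(N/qN).$$
The module $N$ is filtered by the free $O_l$-modules $e_iB_le_l\otimes_{O_l}e_lB_le_j$, for $l$ preceding $i$. Only layers with $\dim O_l=2$ contribute to $H^1_{\mathfrak m}(N/qN)$, namely $l=2,3'$. Their contributions lie in degrees at most
$$\deg k_{2,i}+\deg k_{2,j}-10\le13\qquad\text{and}\qquad\deg k_{3',i}+\deg k_{3',j}-4\le9,$$
respectively. This proves (3).

The same argument gives $e_{i^\flat}B_ie_i=\beta\,\mathbb C[q,y]$. Since $\beta\alpha$ is invertible at $p_m$, the multiplication map is injective. So $i$ splits its block algebra, and hence splits $B_i$.

All blocks of $H_4$ are now paved. Together with Sections 4 and 5, Corollary 6, and Lemmas 1 and 2, this proves Theorem A. ∎
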